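# Elastic Chain in a Random Potential: The Displacement Function of the Ground State at Short and Long Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a periodic chain of $N$ harmonically coupled particles which move *longitudinally* among random pinning wells of finite range. We prove that the displacement function obeys $g(x)\simeq Dx(1-x/N)$ as soon as it is large compared with the squared lattice spacing. The error bound is independent of the depth and shape of the wells. For weak wells of depth $A$ we prove that $D$ is of order $A^{2/3}$ and that $g(x)$ is of order $\min(A^{4/3}x^2,A^{2/3}x)$ at all distances. The exponent in $g\sim x^{2\eta}$ thus crosses over from $\eta=1$ to $\eta=1/2$. The average square displacement is $W\simeq DN/12$, and we find its limiting distribution over samples. The weak pinning estimates hold for $\log N$ up to order $A^{-1}\log A^{-1}$, and this range is optimal up to a constant.

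## 1 Introduction

Charge density waves, Wigner crystals and flux line lattices are periodic elastic structures, and in real materials they are pinned by static impurities. Elasticity favours a perfect lattice, while each impurity pulls the nearby particles towards itself. In one dimension even weak impurities destroy translational order [1]. The question is how fast the distortion grows with distance.

Let $u_i$ be the displacement of particle $i$ in a periodic chain of $N$ particles. One measure of the distortion is the displacement function

$$g(x)=\Big\langle \frac1N\sum_{i=1}^N (u_{i+x}-u_i)^2\Big\rangle , \tag{1}$$

where the brackets denote the disorder average. Another is the width

$$W=\langle\mathcal W\rangle,\qquad \mathcal W=\frac1N\sum_{i=1}^N(u_i-\bar u)^2 . \tag{2}$$

One writes $g\sim x^{2\eta}$ and $W\sim N^{2\chi}$. It is customary to distinguish a Larkin regime, a Random Manifold regime, and an asymptotic regime in which $g$ exceeds the squared lattice spacing.

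Spencer and Jensen [2] simulated this chain at low temperature. They measured $\eta\simeq3/4$ at short distances, $\eta\simeq3/5$ at intermediate distances, and $\chi\simeq2/3$. They could not reach the asymptotic regime, for which they quoted the prediction $g\sim x^{3/2}/\sqrt{\log x}$ of replica theory [3]. Nor could they determine how the crossover length depends on the pinning.

A different answer is expected from the continuum phase model of a charge density wave. There the pinning length scales as $A^{-2/3}$ with the impurity strength $A$ [4]. Transfer matrix [5] and renormalisation [6] calculations give $\eta=1/2$ beyond this length, and numerical work has followed [7]. These arguments are not proofs. The phase model can be solved exactly in the limit of infinitely strong pinning [8]. Cule and Hwa [9] discuss how a chain of particles is related to such continuum models.

The closest rigorous results concern elastic lines in an environment which is periodic in the displacement and independent along the line. Gu and Komorowski [10], motivated by Brunet [11], proved a central limit theorem for the continuum polymer on a cylinder. Their proof uses the mixing of the Gibbs measure at positive temperature. For ground states, Dembin, Elboim, Hadas and Peled [12] proved that the wandering exponent is at most $3/4$. We know of no earlier proof of the exponent $1/2$ for a ground state at finite pinning strength.

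Here we treat the ground state of the particle chain itself, in which all particles feel the same potential. We prove that

$$\sqrt{g(x)}=\sqrt{Dx(1-x/N)}+O\big((1+Dx)^{1/3}\big),\qquad D>0,$$

with an error constant that does not depend on the depth or shape of the wells. For weak pinning we obtain matching upper and lower bounds on $D$, and on $g(x)$ at every distance. We also find the limit law of $\mathcal W$.

The starting point is the crossing argument of Aubry and Le Daeron [13], which has also been applied to quasicrystalline substrates [14]. We use it to show that the optimal number of particles in an interval is additive up to a bounded error. This property takes the place of any mixing estimate.

## 2 The Model

We take the lattice spacing and the spring constant as units. The positions $z_i=i+u_i$ are real numbers with $z_{i+N}=z_i+N$, and the Hamiltonian is

$$H=\sum_{i=1}^N\Big[\tfrac12(z_{i+1}-z_i-1)^2+V(z_i)\Big],\qquad V(y)=-A\sum_j w(y-y_j). \tag{3}$$

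The centres $y_j$ form a Poisson process of unit density on a ring of length $N$, repeated periodically. The well $w$ is an even $C^2$ function with $0\le w\le w(0)=1$ which vanishes outside $[-r/2,r/2]$, where $r\ge1$. The particles are free to pass each other. If there are several ground states, any measurable choice is allowed.

This is the zero temperature model of Ref. [2] with two changes. The Gaussian wells are cut off smoothly at a finite distance, and the number of wells is Poisson rather than fixed.

We write $\|X\|_q=\langle|X|^q\rangle^{1/q}$. Unless stated otherwise, the constants $C$, $c$ and those in $O(\cdot)$ depend only on $r$, and $C_q$ depends also on $q$. The notation $a\asymp b$ means $cb\le a\le Cb$.

A rare cluster of wells can make $V$ very deep, and we first remove such clusters. Fix a smooth nondecreasing function $\psi$ with $\psi(v)=v$ for $v\ge-1/6$ and $\psi(v)=-1/5$ for $v\le-1/4$. Put $U=\psi(V)$, so that $-1/5\le U\le0$. Let $p$ be the probability that $V<-1/6$ somewhere in a given unit interval. This event requires at least $m=\lceil 1/(6A)\rceil$ centres in an interval of length $1+r$. Hence

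$$p\le (1+r)^m/m!\,, \tag{4}$$

and $\log(1/p)\ge cA^{-1}\log A^{-1}$ for small $A$. On the ring, $U=V$ with probability at least $1-Np$.

We now describe the method, working in the potential $U$.

**Minimal chains.** A *chain* from $s$ to $t$ is a sequence $s=z_0\le\dots\le z_n=t$ with $n\ge1$ steps $d_i=z_i-z_{i-1}$. Put

$$S_\lambda(z)=\sum_{i=1}^n\big[\tfrac12d_i^2+U(z_i)+\lambda\big].$$

The chain is *$\lambda$-minimal* if it minimises $S_\lambda$ among all chains from $s$ to $t$, with any number of steps. Such chains exist for $\lambda\in\Lambda=[1/4,2]$, since every term is then at least $1/20$. Any piece of a minimal chain is minimal.

Inserting a particle at the middle of a step, or deleting a particle, cannot lower $S_\lambda$ for a minimal chain. Therefore

$$d_i^2\le4\lambda,\qquad d_id_{i+1}\ge\lambda-\tfrac15 . \tag{5}$$

For $\lambda\in\Lambda$ and $n\ge2$ it follows that all steps lie in $[1/20,3]$. The chain then obeys the force balance $d_{i+1}-d_i=U'(z_i)$, so its first two points determine the rest.

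Suppose that a step $[a',b']$ of one chain lies inside a step $[a,b]$ of another. Joining $a$ to $b'$ and $a'$ to $b$ swaps the tails of the two chains. This *exchange* leaves the total potential energy unchanged and lowers the total elastic energy by

$$(a'-a)(b-b')\ge0 . \tag{6}$$

The next two lemmas are versions of known facts about such exchanges [13,15].

**Lemma 1.** *Let $\lambda\in\Lambda$. If two $\lambda$-minimal chains both span a closed interval $I$, their numbers of points in $I$ differ by at most $4$.*

*Proof.* Let $z_0,\dots,z_n$ be the shortest piece of the first chain which spans $I$. Let $z'_0,\dots,z'_m$ be the points of the second chain in the interior of $I$. It is enough to show that $m\le n$, so suppose that $m\ge n+1$.

Let $i$ be the first index with $z'_{i+1}\le z_{i+1}$. Let $j$ be the first index $j\ge i$ with $z'_{j+2}\le z_{j+1}$. Both exist, since $z'_{n+1}<z_n$. We have $z_i<z_i'$, so the step $[z_i',z'_{i+1}]$ lies inside $[z_i,z_{i+1}]$. After this pair is exchanged, the step $[z'_{j+1},z'_{j+2}]$ lies inside the step of the other chain which ends at $z_{j+1}$. A second exchange produces

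$$\hat z=(z_0,\dots,z_i,z'_{i+1},\dots,z'_{j+1},z_{j+1},\dots,z_n)$$

and a chain from $z_0'$ to $z'_m$.

The total of $S_\lambda$ has not increased. Hence both new chains are minimal and neither exchange gained energy. By Eq. 6, $z'_{i+1}=z_{i+1}$. Thus $\hat z$ and $z$ have the same first two points, and force balance gives $\hat z_n=z_n$. But $\hat z$ has $n+1$ steps and ends at $z_n$. Its last step is therefore zero, which contradicts Eq. 5. ∎

**Lemma 2.** *Every ground state is ordered. For $N\ge4$, any period $z_0,\dots,z_N$ of a ground state in the potential $U$ is $\lambda_N$-minimal for some $\lambda_N\in\Lambda$.*

*Proof.* The particles divide the ring into gaps, and every gap is covered by at least one spring. The sum of the squared spring lengths is therefore at least the sum of the squared gaps. Equality requires total spring length $N$, which means that the configuration is ordered. Relabelling the particles in order leaves the potential energy unchanged, so a ground state is ordered.

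Let $E(n)$ be the minimum of $S_0$ over chains from $z_0$ to $z_0+N$ with $n$ steps. The ground state attains $E(N)$. Take optimal chains $a$ and $b$ with $n-1$ and $n+1$ steps. For the first $i$ with $b_{i+2}\le a_{i+1}$ we also have $a_i\le b_{i+1}$. An exchange then gives two chains with $n$ steps, so $2E(n)\le E(n-1)+E(n+1)$. By this convexity the ground state is $\lambda_N$-minimal for $\lambda_N=E(N)-E(N+1)$.

Some step is at least $1$, and some two consecutive steps add up to at most $5/2$. Eq. 5 gives $1/4\le\lambda_N\le25/16+1/5<2$. ∎

**Counting particles.** Let $n_\lambda(s,t)$ be the least number of steps of a $\lambda$-minimal chain from $s$ to $t$, with $n_\lambda(s,s)=0$. By Lemma 1, any $\lambda$-minimal chain which spans $[s,t]$ has $n_\lambda(s,t)+O(1)$ points there.

The number $n_\lambda$ is nonincreasing in $\lambda$. Its jumps are $O(1)$, because both one-sided limits are numbers of steps of minimal chains with the same $\lambda$.

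For the rest of this section the centres are placed on the infinite line. We call a translation covariant family $X(s,t)$ *almost additive* if it depends only on the centres within $r/2$ of $[s,t]$ and satisfies

$$|X(s,t')-X(s,t)-X(t,t')|\le C,\qquad |X(s,t)|\le C(1+t-s) \tag{7}$$

for $s\le t\le t'$. Lemma 1 and Eq. 5 show that $n_\lambda$ and $n_\lambda-n_{\lambda'}$ are almost additive, uniformly for $\lambda,\lambda'\in\Lambda$. Moving an end point by a bounded distance changes $X$ by $O(1)$, so the suprema below may be taken over integers.

**Lemma 3.** *For almost additive $X$ there are constants $\rho_X$ and $D_X\ge0$, both $O(1)$, such that $\tilde X(s,t)=X(s,t)-\rho_X(t-s)$ has the following properties for every $t$.*

*(a) $\langle\tilde X(0,t)\rangle=O(1)$ and $\|\tilde X(0,t)\|_2=\sqrt{D_Xt}+O(1)$.*

*(b) If $M\ge1$ and $P(|\tilde X(0,s)|>M)\le1/4$ for all $s\le t$, then*

$$P\big(\sup_{s\le t}|\tilde X(0,s)|>CkM\big)\le3^{-k},\qquad k=1,2,\dots$$

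*(c) The hypothesis of (b) holds with $M=C(1+\sqrt{D_Xt})$. Hence $\|\tilde X(0,t)\|_q\le C_q(1+\sqrt{D_Xt})$.*

*Proof.* Let $\mu(t)$ and $\sigma(t)$ be the mean and standard deviation of $X(0,t)$. By Eq. 7, $X(0,mt)$ differs by $O(m)$ from a sum over $m$ intervals of length $t$ separated by gaps $r$. These terms are independent, so

$$\mu(mt)=m\mu(t)+O(m),\qquad \sigma(mt)=\sqrt m\,\sigma(t)+O(m). \tag{8}$$

Iterate the case $m=2$ and sum the geometric series of errors. The limits

$$\rho_t=\lim_k\frac{\mu(2^kt)}{2^kt},\qquad D_t=\lim_k\frac{\sigma(2^kt)^2}{2^kt}$$

exist, and $\mu(t)=\rho_tt+O(1)$ and $\sigma(t)=\sqrt{D_tt}+O(1)$.

Eq. 8 applied at $2^kt$ shows that $\rho_{mt}=\rho_t$ and $D_{mt}=D_t$. For any $t$ and $t'$ there are arbitrarily large multiples $mt$ and $m't'$ within distance $t'$ of each other. Comparing them shows that $\rho_t$ and $D_t$ do not depend on $t$. They are $O(1)$, as one sees at $t=1$. This proves (a).

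For (b) we use Ottaviani's argument. Let $\tau$ be the first integer with $|\tilde X(0,\tau)|>2M+C$. The event $\tau=j$ is independent of $\tilde X(j+r,t)$, which we take to be zero if $j+r>t$. Given $\tau=j\le t$, we therefore have $|\tilde X(0,t)|>M$ with probability at least $3/4$. Hence $P(\tau\le t)\le1/3$.

Now consider successive levels spaced by $2M+C'$, with $C'$ large enough. At the first passage of a level the overshoot is $O(1)$, and the process restarted a distance $r$ later is independent of the past. The next level is thus reached before $t$ with conditional probability at most $1/3$. This proves (b). Part (c) follows from (a) and Chebyshev's inequality. ∎

Let $\rho(\lambda)$ be the density $\rho_X$ for $X=n_\lambda$. It is nonincreasing. It is also continuous, since it lies within $C/t$ of $\langle n_\lambda(0,t)\rangle/t$, whose jumps are $O(1/t)$. Eq. 5 gives $\rho(1/4)\ge1>\rho(2)$. We may therefore fix $\lambda_*\in\Lambda$ with $\rho(\lambda_*)=1$, and define

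$$Y(s,t)=n_{\lambda_*}(s,t)-(t-s),\qquad D=\lim_{t\to\infty}\frac{\langle Y(0,t)^2\rangle}{t}. \tag{9}$$

On the ring $\lambda_N$ is random, so we need an estimate which holds for all $\lambda$ at once.

**Lemma 4.** *For each interval $I$ of length $t$ there is a random variable $\Gamma(I)\ge1$, with $\|\Gamma(I)\|_q\le C_q$, such that for all $\lambda\in\Lambda$*

$$\big|n_\lambda(I)-n_{\lambda_*}(I)-(\rho(\lambda)-1)t\big|\le\Gamma(I)\big(1+|\rho(\lambda)-1|t\big)^{2/3}.$$

*Proof.* For fixed $\lambda$, the family $X=|n_\lambda-n_{\lambda_*}|$ is almost additive by monotonicity, and $\rho_X=|\rho(\lambda)-1|$. For $s\le1/\rho_X$ we have $\langle|\tilde X(0,s)|\rangle\le C$, because $X\ge0$. Markov's inequality and Lemma 3(b) then give $\|\tilde X(0,s)\|_2\le C$ on this range. Lemma 3(a) gives $D_X\le C\rho_X$, also when $\rho_X=0$. Thus

$$\|\tilde X(I)\|_q\le C_q(1+\rho_Xt)^{1/2}.$$

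Form a grid from the end points of $\Lambda$ and one solution of $(\rho(\lambda)-1)t=j$ for each integer $j$ that is attained. For $q>6$, the $q$th moment of the maximum of $|\tilde X(I)|/(1+\rho_Xt)^{2/3}$ over the grid is at most

$$C_q\sum_j(1+|j|)^{-q/6}<\infty .$$

Between neighbouring grid points $n_\lambda$ is monotone and $\rho(\lambda)t$ changes by at most $1$. This extends the bound to all $\lambda$. ∎

## 3 Results and Discussion

We begin with the long distance behaviour. No assumption of weak pinning is needed here beyond the stated bound on $N$.

**Theorem 1.** *The constant $D$ of Eq. 9 is strictly positive. If $N^3p\le1$, then for $1\le x\le N/2$*

$$\Big|\sqrt{g(x)}-\sqrt{Dx(1-x/N)}\Big|\le C(1+Dx)^{1/3}, \tag{10}$$

$$\Big|\sqrt W-\sqrt{DN/12}\Big|\le C(1+DN)^{1/3}. \tag{11}$$

*The constant $C$ depends only on $r$. For the chain in the bounded potential $U$ these estimates hold for every $N$.*

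*Proof.* Ground states are ordered, so $|u_{i+x}-u_i|\le N$. Replacing $V$ by $U$ therefore changes $g$ and $W$ by at most $N^3p$, and we may work with $U$. Put $\bar r=r+3$. We may assume that $N\ge2\bar r$, since otherwise both estimates are trivial.

*Step 1: particle numbers.* Define the $N$-periodic function

$$F(y)=\max\{i:z_i\le y\}-y .$$

Its increments are the excess numbers of particles in intervals. Fix $y$ and $0\le s\le N/2$, and let

$$I=[y,\,y+s-\bar r],\qquad I'=[y+s,\,y+N-\bar r].$$

If $s<\bar r$ we take $I$ to be the single point $y$. The potentials on $I$ and $I'$ are independent and have the same laws as on the line. The period of the ground state which starts at the last particle at or before $y$ spans both intervals.

Let $\lambda_N$ be given by Lemma 2, and put $\delta=\rho(\lambda_N)-1$ and $J=|\delta|N$. Lemmas 1 and 4 give

$$F(y+s)-F(y)=Y(I)+\delta s+e,\qquad |e|\le C\,\Gamma(I)(1+Js/N)^{2/3},$$

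$$F(y+N)-F(y+s)=Y(I')+\delta(N-s)+e',\qquad |e'|\le C\,\Gamma(I')(1+J)^{2/3}.$$

The left sides add up to zero. With Young's inequality this gives

$$J\le C\big(|Y(I)|+|Y(I')|+\Gamma(I)^3+\Gamma(I')^3\big),$$

so $\|J\|_q\le C_q(1+\sqrt{DN})$. Eliminating $\delta$, we obtain

$$F(y+s)-F(y)=Z+\Big(1-\frac sN\Big)e-\frac sN\,e',\qquad Z=\Big(1-\frac sN\Big)Y(I)-\frac sN\,Y(I').$$

We have $(s/N)(1+J)^{2/3}\le(1+Js/N)^{2/3}$ and $\|Js/N\|_q\le C_q(1+\sqrt{Ds})$. Hölder's inequality therefore gives

$$\|F(y+s)-F(y)-Z\|_q\le C_q(1+Ds)^{1/3}. \tag{12}$$

The two terms of $Z$ are independent. By Lemma 3(a),

$$\|F(y+s)-F(y)\|_2=\sqrt{Ds(1-s/N)}+O\big((1+Ds)^{1/3}\big). \tag{13}$$

Lemma 3(c), Eq. 12 and periodicity also give, for all real $s$,

$$\|F(y+s)-F(y)\|_q\le C_q\big(1+\sqrt{D|s|}\big). \tag{14}$$

*Step 2: displacements.* For real $t$, the set of $y$ with $z_i\le y<z_{i+x}-x-t$ has length $(u_{i+x}-u_i-t)_+$. Put

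$$f_y(t)=F(y+x+t)-F(y).$$

A given $y$ belongs to exactly $(-f_y(t)-t)_+$ of these sets. Hence

$$\sum_{i=1}^N(u_{i+x}-u_i-t)_+=\int_0^N(-f_y(t)-t)_+\,dy .$$

The same identity holds for the negative parts. Integrating over $t$ gives the exact formula $g(x)=N^{-1}\int_0^N\langle G(y)\rangle\,dy$, where

$$G(y)=2\int_0^\infty\big[(-f_y(t)-t)_++(f_y(-t)-t)_+\big]\,dt .$$

Let $\Theta=\sup_t|f_y(t)-f_y(0)|/(1+|t|)^{2/3}$. The function $F$ varies by $O(1)$ on unit intervals. Summing Eq. 14 over integers, as in Lemma 4, therefore gives $\|\Theta\|_q\le C_q$. For $0<\epsilon\le1/2$,

$$|f_y(t)-f_y(0)|\le\epsilon|t|+B,\qquad B=\epsilon+\Theta^3/\epsilon^2 .$$

Inserting this in the definition of $G$ yields

$$\frac{(|f_y(0)|-B)_+^2}{1+\epsilon}\le G(y)\le\frac{(|f_y(0)|+2B)^2}{1-\epsilon}.$$

Thus $\sqrt{G(y)}$ differs from $|f_y(0)|$ by at most $\epsilon|f_y(0)|+3B$. With $\epsilon=\frac12(1+Dx)^{-1/6}$, this error has $L^2$ norm $O((1+Dx)^{1/3})$. Eq. 10 now follows from Eq. 13.

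Eq. 11 follows from Eq. 10 by Minkowski's inequality, because

$$W=\frac1{2N}\sum_{x=0}^{N-1}g(x),\qquad g(N-x)=g(x).$$

*Step 3: positivity of $D$.* We claim that there is a constant $M_0$, depending only on $r$, such that for every $t$

$$P\big(\sup_{s\le t}|Y(0,s)|\ge M_0\big)\ge\pi_0>0\quad\Longrightarrow\quad D\ge\frac{\pi_0}{2(t+r)} . \tag{15}$$

Take $m=\lceil1/\pi_0\rceil$ blocks of length $t$ separated by gaps $r$, and put $L=m(t+r)$. The event in Eq. 15 occurs in some block with probability at least $1-1/e>1/3$. When it does, Eq. 7 gives $\sup_{s\le L}|Y(0,s)|\ge(M_0-C)/2$. Lemma 3(b,c) with $k=1$ now forces

$$(M_0-C)/2\le C(1+\sqrt{DL}).$$

For large $M_0$ this implies $DL\ge1$, which proves the claim.

For any $t$, each of the events $U\equiv0$ and $U\equiv-1/5$ on $[0,t]$ has positive probability. In a constant potential $U$ we have

$$n_{\lambda_*}(0,t)=\frac{t}{\sqrt{2(\lambda_*+U)}}+O(1).$$

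The two values differ by at least $ct-C$. For large $t$, one of the events therefore implies $|Y(0,t)|\ge M_0$, and Eq. 15 gives $D>0$. ∎

Theorem 1 says that $g(x)=Dx(1-x/N)\,[1+O(g^{-1/6})]$ whenever $g$ is large. Any intermediate regime must therefore end when the relative displacement reaches a fixed multiple of the lattice spacing, however narrow or weak the wells are. Beyond that point $\eta=\chi=1/2$, and the form $x^{3/2}/\sqrt{\log x}$ is excluded.

The condition on $N$ is mild. For the parameters $A=0.01$ and $R_p=0.1$ of Ref. [2], where $R_p$ is the width of the Gaussian, we may take $r=1$. Eq. 4 then gives $p<4\times10^{-10}$, which covers the length $N=10^3$ used there. The relative displacements in that simulation reached only about two lattice spacings, so its exponents were measured before the asymptotic regime had developed.

We turn to weak pinning and to short distances. Assume that

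$$\hat w=\int w(y)\cos(2\pi y)\,dy>0 .$$

This holds for a Gaussian of any width if the cutoff is far enough out.

**Theorem 2.** *Let $\ell=A^{-2/3}$. For all sufficiently small $A$ we have $D\asymp1/\ell$. Moreover, for $C\ell\le N\le\exp(cA^{-1}\log A^{-1})$ and $1\le x\le N/2$,*

$$g(x)\asymp\min\Big(\frac{x^2}{\ell^2},\frac x\ell\Big),\qquad W\asymp\frac N\ell . \tag{16}$$

*Here and in the proof the constants depend only on $w$.*

*Proof.* For small $c$, Eq. 4 makes $N^3p$ negligible compared with $\ell^{-2}$. We may again work with $U$.

*Step 1: summation by parts.* Let $\tilde U$ be a centred $C^2$ random function with dependence range $r$. Suppose that it and its first two derivatives have variance at most $CA^2$. Put

$$\Phi(y)=\sum_{j\ge0}(1-1/\ell)^j\,\tilde U(y-j).$$

Then $\Phi$, $\Phi'$ and $\Phi''$ have variance at most $CA^2\ell=C\ell^{-2}$. This remains true on a ring with $N\ge\ell$, where the repeated terms multiply the weights by a factor less than $2$.

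Let $\Phi_k$ be the maximum of $|\Phi|+|\Phi'|$ on $[k-3,k+1]$. Sobolev's inequality gives $\langle\Phi_k^2\rangle\le C\ell^{-2}$.

Since $\tilde U(y)=\Phi(y)-\Phi(y-1)+\Phi(y-1)/\ell$, every chain satisfies

$$\sum_{i=1}^n\tilde U(z_i)=\Phi(z_n)-\Phi(z_0)+\sum_{i=1}^n\Big[\Phi(z_{i-1})-\Phi(z_i-1)+\frac{\Phi(z_i-1)}{\ell}\Big].$$

Suppose that the steps lie in $[1/20,3]$. If $z_i\in[k,k+1)$, the $i$th bracket is bounded in absolute value by

$$\Phi_k\big(|d_i-1|+1/\ell\big)\le\tfrac14(d_i-1)^2+2\Phi_k^2+\ell^{-2}.$$

A unit cell contains at most $20$ particles. For all such chains in a given interval of length $L\ge1$, or on a ring of length $L$, we obtain

$$\Big|\sum_{i=1}^n\tilde U(z_i)-\Phi(z_n)+\Phi(z_0)\Big|\le\frac14\sum_{i=1}^n(d_i-1)^2+Q,\qquad\langle Q\rangle\le\frac{CL}{\ell^2}. \tag{17}$$

Here $Q=20\sum_k(2\Phi_k^2+\ell^{-2})$ is a sum over the cells and does not depend on the chain.

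*Step 2: upper bounds.* Apply Eq. 17 on the ring with $\tilde U=U-\langle U\rangle$. The boundary terms cancel. The ground state energy is at most that of the lattice $z_i=i$, whose mean is $N\langle U\rangle$. Hence $\frac14Ng(1)\le\langle Q\rangle$, so $g(1)\le C\ell^{-2}$.

The Cauchy–Schwarz inequality gives, for every positive integer $m$,

$$g(mx)\le m^2g(x). \tag{18}$$

In particular $g(x)\le Cx^2/\ell^2$. Now take $x=\lceil\ell\rceil$ and $N=2x$ in Eq. 10. We find $\sqrt{Dx/2}\le C+C(1+Dx)^{1/3}$, and therefore $D\le C/\ell$.

*Step 3: the lower bound on $D$.* We verify the hypothesis of Eq. 15 with $t=\ell$ and $\pi_0$ independent of $A$. The idea is to modulate the density of wells slightly, so that the chain locks to a distorted lattice.

Let $\theta\ge2$ be a large constant, to be chosen below, and let $A$ be small depending on $\theta$. The constants $C$ in this step do not depend on $\theta$. Put

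$$\vartheta(y)=y+\theta\big(1-|2y/\ell-1|\big)_+,\qquad\kappa=\frac{\theta^4}{\ell^2},\qquad\epsilon=\frac{\kappa}{A\hat w}=\frac{\theta^4}{\hat w\sqrt\ell}.$$

Let $P'$ be the Poisson law with intensity $1+\epsilon\cos2\pi\vartheta(y)$ on $[-r,\ell+r]$ and intensity $1$ elsewhere. Its density with respect to $P$ satisfies

$$\big\langle(dP'/dP)^2\big\rangle\le e^{\epsilon^2(\ell+2r)}\le e^{2\theta^8/\hat w^2}. \tag{19}$$

Since $w$ is even and $|\vartheta'-1|\le2\theta/\ell$, the mean potential under $P'$ on $[0,\ell]$ is

$$\langle V(y)\rangle'=\text{const}+\kappa\big(1-\cos2\pi\vartheta(y)\big)+O(\kappa\theta/\ell).$$

Step 1 applies under $P'$ to $V-\langle V\rangle'$, because the intensity is at most $2$. Let $\mathcal G$ be the event that $Q\le C/\ell$ and that $U=V$ on $[0,\ell]$. Markov's inequality and the argument for Eq. 4 give $P'(\mathcal G)\ge1/2$. By Eq. 19 and Cauchy–Schwarz,

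$$P(\mathcal G)\ge\tfrac14e^{-2\theta^8/\hat w^2}.$$

It remains to show that $\mathcal G$ implies $\sup_{s\le\ell}|Y(0,s)|\ge M_0$.

For a chain from $0$ to $\ell$ with $n$ steps in $[1/20,3]$, define

$$v_i=\vartheta(z_i)-i,\qquad\mathcal E(v)=\sum_{i=1}^n\big[(v_i-v_{i-1})^2+\kappa(1-\cos2\pi v_i)\big].$$

The increment $v_i-v_{i-1}$ differs from $d_i-1$ by at most $6\theta/\ell$. The errors in the mean potential add up to $O(\kappa\theta)$, which is at most $1/\ell$ for small $A$. Since $\theta^2/\ell=\sqrt\kappa$, Eq. 17 gives on $\mathcal G$

$$\tfrac18\mathcal E(v)-C\sqrt\kappa\le S_{\lambda_*}(z)-K_n\le\tfrac32\mathcal E(v)+C\sqrt\kappa . \tag{20}$$

Here $K_n$ depends on $n$ and on the disorder, but not otherwise on the chain.

Let $z$ be a $\lambda_*$-minimal chain from $0$ to $\ell$, and suppose that $\sup_{s\le\ell}|Y(0,s)|<M_0$. Then $|z_i-i|\le M=M_0+C$ for all $i$. Thus $v_0=0$ and $|v_n|\le M$, while $v_i\ge\theta-M-1$ for the particle nearest to $\ell/2$.

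It follows that $v$ crosses at least $\theta-M-2$ of the intervals $[k+\frac14,k+\frac34]$ with integer $k$. Each crossing is a kink in the sense of Frank and van der Merwe [16]. If it takes $m$ steps, its $m-1$ interior points have $\cos2\pi v_i\le0$. It then contributes at least

$$\frac1{4m}+\kappa(m-1)\ge\sqrt\kappa-\kappa\ge\tfrac12\sqrt\kappa$$

to $\mathcal E$. A step has $|v_i-v_{i-1}|\le3$, so it takes part in at most four crossings. Therefore

$$\mathcal E(v)\ge\tfrac18(\theta-M-2)\sqrt\kappa .$$

For comparison, let $v'_i$ vanish up to $i=n-m$ and then go linearly to $v_n$, where now $m=\lceil\kappa^{-1/2}\rceil\le n$. The chain $z_i'=\vartheta^{-1}(i+v_i')$ has the same end points and number of steps as $z$. For small $A$ its steps lie in $[1/2,2]$. Moreover,

$$\mathcal E(v')\le M^2/m+2\kappa m\le(M^2+4)\sqrt\kappa .$$

Minimality of $z$ and Eq. 20 give $\theta-M-2\le96(M^2+4)+C$. We choose $\theta$ so large that this is false. Eq. 15 then yields $D\ge c/\ell$.

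*Step 4: all distances.* Let $x_1=\lceil K\ell\rceil$ with $K$ a large constant, and let $N\ge4x_1$. Eqs. 10 and 11 give $g(x)\asymp x/\ell$ for $x_1\le x\le N/2$, and $W\asymp N/\ell$.

For $x<x_1$, the upper bound on $g$ was found in Step 2. For the lower bound take $m=\lceil x_1/x\rceil$, so that $x_1\le mx\le2x_1$. Eq. 18 gives $g(x)\ge g(mx)/m^2\ge cx^2/\ell^2$. ∎

For a fixed well shape there are thus exactly two power laws as $A\to0$, with $\eta=1$ and $\eta=1/2$. They meet at $x_c\asymp A^{-2/3}$. This proves, for the particle chain, the scaling predicted for the phase model in Refs. [4–6]. The exponents measured in Ref. [2] all lie between these two values.

The Larkin value $\eta=3/2$ cannot occur in $g(x)$ at all, by Eq. 18. Leschhorn and Tang [17] made this observation for driven strings. We also note that the perturbative calculation in Ref. [2] gives $\eta=1/2$ with a coefficient of order $A^2$. Theorem 2 shows that the true coefficient is much larger.

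Next we consider the fluctuations from sample to sample.

**Theorem 3.** *Consider any sequence of systems with fixed $r$ such that $N^3p\le1$ and $DN\to\infty$. Then, in distribution,*

$$\frac{\mathcal W}{DN}\longrightarrow\sum_{k\ge1}\frac{\xi_k}{2\pi^2k^2},$$

*where the $\xi_k$ are independent exponential variables of mean one. In the potential $U$ the condition on $p$ is not needed.*

*Proof.* Since $Np\to0$, we may work with $U$. Eqs. 7 and 12 give, uniformly for $0\le s\le N$,

$$F(s)-F(0)=Y(0,s)-\frac sN\,Y(0,N)+o(\sqrt{DN})$$

in $L^2$. For $s>N/2$ one applies Eq. 12 to the complementary arc.

Divide the ring into $m$ equal blocks, with $m\to\infty$ and $m=o(\sqrt{DN})$, and shorten each block by $\bar r$. The values of $Y$ on the blocks are independent and identically distributed. By Lemma 3 they have mean $O(1)$, variance asymptotic to $DN/m$, and fourth moment $O((DN/m)^2)$. The errors of additivity total $O(m)$. Lyapunov's theorem therefore shows that $(F(\tau N)-F(0))/\sqrt{DN}$ converges to a Brownian bridge $\beta(\tau)$, in the sense of finite dimensional distributions.

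Integrating $(F-a)^2$ between successive particles gives

$$\int_0^N(F-a)^2dy=\sum_{i=1}^N\Big[\big(u_i+a+\tfrac12\big)^2+\tfrac1{12}\Big].$$

Minimising over $a$ gives Watson's identity [18],

$$\frac1N\int_0^N(F-\bar F)^2dy=\mathcal W+\frac1{12}.$$

By Eq. 14, the left side divided by $DN$ is approximated in mean by Riemann sums, uniformly as $DN\to\infty$. Hence $\mathcal W/(DN)$ converges in distribution to $\int_0^1(\beta-\bar\beta)^2d\tau$. The Fourier expansion of $\beta$ gives the stated series. ∎

The limit is the known width distribution of a closed random walk [18,19]. It has mean $1/12$ and variance $1/360$, so its relative variance is $2/5$. The width is therefore not self-averaging, which is in line with the large scatter between realisations seen in Ref. [2].

Finally we show that the upper limit on $N$ in Theorem 2 is needed. Cule and Hwa [9] remarked that particles without a hard core may pile up in a strong potential. A rare cluster of weak wells has a similar effect.

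**Proposition 4.** *There are constants $C$ and $c$, depending on $w$, such that $g(1)\ge c$ whenever $A$ is small and $N\ge\exp(CA^{-1}\log A^{-1})$.*

*Proof.* The well satisfies $w\ge1/2$ on some interval around the origin, of length at most one. A given translate of this interval contains $\lceil20/A\rceil$ centres with probability at least $\exp(-C'A^{-1}\log A^{-1})$. For large $C$ we therefore have $\min V\le-10$ with probability tending to one. Since $p\to0$, also with probability tending to one, at most $N/100$ unit cells contain a point with $V<-1$. Assume that both events occur.

The convexity argument of Lemma 2 does not use the bound on the potential. A period of the ground state is thus $\lambda$-minimal in $V$ for some $\lambda$. Inserting a particle at the deepest point does not raise the elastic energy, so $\lambda\ge10$. Deleting a particle shows that $d_id_{i+1}\ge9$ whenever $V(z_i)\ge-1$.

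If at least half of the particles have $V\ge-1$, a positive fraction of the steps are at least $3$. Otherwise half of the particles occupy at most $N/100$ cells, and a positive fraction of the steps are below $1/2$. In both cases $\sum_i(d_i-1)^2\ge cN$. ∎

## 4 Conclusion

We have determined the ground state roughness of a harmonic chain with longitudinal displacements. Once the relative displacement is large compared with the lattice spacing, $g(x)\simeq Dx(1-x/N)$ and $W\simeq DN/12$. Thus $\eta=\chi=1/2$, and the width has a nondegenerate limiting distribution.

For weak wells of fixed shape, $D\asymp A^{2/3}$ and the crossover length is of order $A^{-2/3}$. Below this length $\eta=1$. These laws hold until $\log N$ is of order $A^{-1}\log A^{-1}$, where rare clusters of wells take over.

The proofs do not cover positive temperature, open chains, or Gaussian wells without a cutoff. The constants in Theorem 2 depend on the well shape. A Random Manifold regime may therefore open between the two power laws when the wells become very narrow. We have not determined its exponent, although Theorem 1 shows where it must end.
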